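\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prestr}{p_{\mathrm{restr}}}

\title{The Bochner--Riesz problem: a short proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo, Oh, Wang, Wu and Zhang on
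Bochner--Riesz multipliers. Polynomial partitioning and broad norms are replaced
by refined decoupling and one incidence estimate for tubes, which we prove with
the Cauchy--Schwarz inequality. For $n\ge8$ the argument covers
$p\ge2+\frac{28}{11n-10}$. For $n=4$ the exponents just below $14/5$ need two
further quoted estimates for tubes.
\end{abstract}

\maketitle

\section{Introduction}

Given $\alpha\ge0$, let $m^\alpha(D)$ be the Fourier multiplier operator on
$\R^n$ with symbol $m^\alpha(\xi)=(1-|\xi|^2)_+^\alpha$.

\begin{conj}[Bochner--Riesz conjecture]\label{conj}
If $p\ge\frac{2n}{n-1}$ and $\alpha>n(\frac12-\frac1p)-\frac12$, then
$m^\alpha(D)$ is bounded on $L^p(\R^n)$.
\end{conj}

Its companion is Stein's restriction conjecture, according to which
$\|\widehat{f\,d\sigma}\|_{L^p(\R^n)}\lesssim\|f\|_{L^\infty(S^{n-1})}$ for
$p>\frac{2n}{n-1}$. Tao \cite{Tao} showed that the first conjecture implies the
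second. Write $\prestr$ for the lowest threshold for the restriction conjecture
obtained by Guth \cite{G16,G18}, Hickman and Rogers \cite{HR}, and Hickman and
Zahl \cite{HZ}. It equals $13/4$ when $n=3$, and
$2+(2.596\ldots)/n+O(n^{-2})$ for large $n$. The exact values are recalled in the
appendix. Guo, Oh, Wang, Wu and Zhang proved the following.

\begin{thm}[\cite{GOWWZ}]\label{thm:old}
Conjecture \ref{conj} is true whenever $n\ge3$ and $p\ge\prestr$.
\end{thm}

We reprove this by a much shorter route, in a range that is at least as large.
Put $p_n=2+\frac4{n+d_n-2}$, where $d_n$ is given by the table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & n=3 & n=4 & 5\le n\le7 & n\ge8\\ \hline
d_n & \frac73 & 3+\frac1{150} & \frac{n+2}2 & \frac{4n+4}7\\
p_n & \frac{16}5 & 2+\frac{600}{751} & 2+\frac8{3n-2} & 2+\frac{28}{11n-10}
\end{array}
\]

\begin{thm}\label{thm:main}
Conjecture \ref{conj} is true whenever $n\ge3$ and $p\ge p_n$.
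\end{thm}

The appendix checks that $p_n\le\prestr$ for all $n\ge3$, so this contains
Theorem \ref{thm:old}.

\medskip

We recall some earlier work. The planar case of the conjecture is due to Carleson
and Sj\"olin \cite{CS}. In higher dimensions the range was enlarged by, among
others, Bourgain \cite{Bou}, Lee \cite{Lee}, Bourgain and Guth \cite{BG}, and
Guth, Hickman and Iliopoulou \cite{GHI}. The proof of Theorem \ref{thm:old} in
\cite{GOWWZ} carries the whole polynomial method over to a variable coefficient
operator. It uses broad norms, partitioning on varieties, transverse
equidistribution, two recursive algorithms and the nested polynomial Wolff
axioms. That approach was taken further in \cite{GWZ}.

The work closest to ours is that of Wang and Wu \cite{WW}, who deduce restriction
estimates from refined decoupling and two-ends estimates for tubes. Gao, Wu and
Xi \cite{GWX} extended their method to H\"ormander operators, and Borges et al.\
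\cite{BCC} used it to prove Conjecture \ref{conj} in $\R^4$ for
$p>2+\frac{200}{251}$. With the hairbrush estimate, the method gives the exponent
$2+\frac8{3n-2}$ for $n\ge4$. With the two-ends estimate of Katz and Tao
\cite{KT} it gives $\frac{154n+6}{77n-95}$. These do not suffice for Theorem
\ref{thm:old}: both exceed $\prestr$ when $n=9,11,13$, for instance. For
restriction to the paraboloid, X.~Wang \cite{XW1} got below $\prestr$ in these
dimensions by bringing back broad norms and, through Zahl's multilinear Kakeya
estimate, the polynomial method.

Recently OpenAI \cite{OAI} proved the local smoothing conjecture in all
dimensions, which gives Conjecture \ref{conj} in full. That proof goes through a
nonlinear determinant equation for a quaternionic Hessian; see \cite{XW2}. The
range in Theorem \ref{thm:main} is therefore not new, and our contribution is the
proof. We use nothing from \cite{OAI}. We know it only from secondary accounts,
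so we can compare the tools of the two arguments but not their lengths.

\medskip

Our proof has two parts. The first follows the scheme of \cite{WW} and reduces
the theorem to an estimate for tubes. We keep two ideas from \cite{GOWWZ}: an
induction with two scales, and the pseudo-conformal transformation, which had
appeared in this subject in \cite{Car,Tao}. However, we transform only the axes
of the wave packets. The operator stays translation invariant, and we never have
to rescale it. The one deep analytic input is the constant coefficient refined
decoupling theorem \cite{GIOW}. This is a consequence of the Bourgain--Demeter
theorem \cite{BD}, on which \cite{GOWWZ} relies as well.

The second part, Proposition \ref{prop:three}, is elementary. It joins Bourgain's
bush \cite{Bou}, Wolff's hairbrush \cite{Wol} with C\'ordoba's $L^2$ argument
\cite{Cor}, and the pivot argument of Katz and Tao \cite{KT,KT2}, who also
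observed that pivots can be combined with C\'ordoba's estimate. Two adjustments
make the numbers work. We run the pivot argument on the hairbrushes themselves,
which gives the dimension $\frac{4n+4}7$ where the maximal estimate of \cite{KT}
has $\frac{4n+3}7$. Before that, we use the bush to thin out nearly parallel
tubes, which lowers the exponent of the density from about $2n/7$ to about $n/7$.
We have not seen this thinning step elsewhere.

\begin{remark}\label{rem:four}
For $n=4$ the elementary argument gives $p\ge14/5$, the range that \cite{BCC}
attributes to \cite{GOWWZ}. But \cite{HR} reaches $2+\frac{1407}{1759}$, which is
smaller by about $10^{-4}$. Any exponent below $14/5$ implies that Kakeya sets in
$\R^4$ have dimension greater than $3$, so some input beyond the hairbrush is
unavoidable. To cover this interval, and only for that, we quote two estimates
for tubes in Section \ref{sec:four}.
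\end{remark}

\noindent{\bf Organization of the paper.} Section \ref{sec:red} reduces Theorem
\ref{thm:main} to a recursive inequality. Section \ref{sec:wp} sets up the wave
packets. Section \ref{sec:ind} derives the recursion from a two-ends estimate,
Theorem \ref{thm:te}. Section \ref{sec:count} contains the counting argument, and
Section \ref{sec:proof} uses it to prove Theorem \ref{thm:te}.

\medskip

\noindent{\bf Notations.}

\noindent$\bullet$ Points of $\R^n$ are written $\bx=(x,t)$, and $t$ is called
the time of $\bx$. We put $e(s)=e^{2\pi is}$.

\noindent$\bullet$ The letter $C$ denotes constants that depend only on $n$.
Constants in $\lesssim$ and $O(\cdot)$ may also depend on $p,\alpha$ and the
small parameters $\epsilon,\eta$.

\noindent$\bullet$ A \emph{$\delta$-tube} with \emph{slope} $v_T$ is a set
$T=\{(x,t):0\le t\le1,\ |x-a_T-tv_T|\le\delta\}$. A family $\T$ of $\delta$-tubes
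is \emph{direction-separated} if its slopes are $\delta$-separated points of
$[-1,1]^{n-1}$. We then write $\|\T\|=\delta^{n-1}\#\T$, so that
$\|\T\|\lesssim1$.

\section{First reductions}\label{sec:red}

Let $h$ be a smooth even real function on $\R^{n-1}$ that equals
$\sqrt{1-|\xi|^2}$ for $|\xi|\le\frac12$. Let $0\le\chi\le1$ be a smooth radial
function, supported in $|\xi|\le\frac14$ and equal to $1$ near the origin. Define
\[
Ug(x,t)=\int_{\R^{n-1}}e\big(x\cdot\xi+th(\xi)\big)\chi(\xi)\hat g(\xi)\,d\xi .
\]
For each $t$, the map $g\mapsto Ug(\cdot,t)$ is a contraction on $L^2$. If
$\Lambda\ge1$ and $\Lambda\le t\le2\Lambda$, stationary phase shows that its
convolution kernel $k_t$ satisfies
\begin{equation}\label{kernel}
|k_t(x)|\lesssim_N\Lambda^{-\frac{n-1}2}(1+|x|/\Lambda)^{-N},\qquad
|k_t(x)|\lesssim_N|x|^{-N}\quad\text{for }|x|\ge\Lambda .
\end{equation}

\begin{thm}\label{thm:U}
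For $p_n\le p\le\infty$, $\Lambda\ge1$ and $\epsilon>0$,
\[
\|Ug\|_{L^p(\R^{n-1}\times[\Lambda,2\Lambda])}
\lesssim\Lambda^{(n-1)(\frac12-\frac1p)+\epsilon}\|g\|_p .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:U}]
Write the frequency variable as $(\xi,\tau)$. Near the north pole
$1-|\xi|^2-\tau^2=(h(\xi)-\tau)(h(\xi)+\tau)$, and the second factor is smooth
and positive. Functions in $C_c^\infty$ are multipliers on every $L^p$. After a
partition of unity and rotations, it is therefore enough to treat the multiplier
$\chi(\xi)\phi(h(\xi)-\tau)$, where $\phi(s)$ is $s_+^\alpha$ times a smooth
cutoff. The corresponding operator sends $f$ to
\[
\int_\R\hat\phi(s)\,U[f(\cdot,t-s)](x,s)\,ds,\qquad\text{and}\qquad
|\hat\phi(s)|\lesssim(1+|s|)^{-1-\alpha}.
\]
The part $|s|\le1$ is bounded on $L^p$. By H\"older's inequality, Fubini's
theorem and Theorem \ref{thm:U}, the part $\Lambda\le s\le2\Lambda$ has norm
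\[
\lesssim\Lambda^{-1-\alpha}\,\Lambda^{1-\frac1p}\,
\Lambda^{(n-1)(\frac12-\frac1p)+\epsilon}
=\Lambda^{n(\frac12-\frac1p)-\frac12-\alpha+\epsilon}.
\]
Negative $s$ are handled by complex conjugation. For small $\epsilon$ these
bounds are summable over dyadic $\Lambda$.
\end{proof}

From now on $d=d_n$ and $p=p_n$. We shall fix the distance $\Lambda$ from the
initial plane and induct on the size $r$ of the region of integration. For
$1\le r\le\Lambda$ put
\[
[g]_r=\sup_Q\Big(\frac1{|Q|}\int_Q|g|^2\Big)^{1/2},
\]
where $Q$ ranges over the cubes of side $\Lambda r^{-1/2}$ in $\R^{n-1}$. Let
$A(r)$ be the least constant such that
\begin{equation}\label{defA}
\int_B|Ug|^p\le A(r)\,\Lambda^{\frac{(n-1)(p-2)}2}\,\|g\|_2^2\,[g]_r^{p-2}
\end{equation}
for all $g\in L^2$ and all axis-parallel cubes
$B\subset\R^{n-1}\times[\Lambda,2\Lambda]$ of side $r$. On such a cube
$|Ug|\lesssim\Lambda^{\frac{n-1}2}[g]_r$ by \eqref{kernel}, and
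$\int_B|Ug|^2\le r\|g\|_2^2$. Hence
\begin{equation}\label{base}
A(r)\lesssim r .
\end{equation}

\begin{prop}\label{prop:rec}
Let $\eta>0$ be small and let $\Lambda$ be large in terms of $\eta$. If
$\Lambda^\eta\le r\le\Lambda$, then for some $r'\in[1,r^{1-\eta/4}]$ we have
\[
A(r)\lesssim r^{C\eta^2}A(r')+r^{C\eta}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:U}, assuming Proposition \ref{prop:rec}]
Start from $r=\Lambda$ and apply the proposition until the scale drops below
$\Lambda^\eta$. Then use \eqref{base}. This takes $O_\eta(1)$ steps, and the
product of the factors $r^{C\eta^2}$ is at most $\Lambda^{4C\eta}$. As $\eta$ is
arbitrary, $A(\Lambda)\lesssim\Lambda^\epsilon$ for every $\epsilon>0$.

The $L^\infty$ case of the theorem follows from \eqref{kernel}, so by
interpolation we need only consider $p=p_n$. By \eqref{kernel} again, we may
assume that $g$ is supported in a cube of side $\Lambda$, and integrate over a
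single cube $B$ of side $\Lambda$. Let $\|g\|_p=1$, so that $[g]_\Lambda\le1$.
Split $g$ into the part where $|g|>1$, the part where $|g|\le\Lambda^{-n}$, and
$O(\log2\Lambda)$ parts on which $|g|$ lies in a dyadic range. Each part $g'$
satisfies $\|g'\|_2^2[g']_\Lambda^{p-2}\lesssim1$, and \eqref{defA} finishes the
proof.
\end{proof}

\section{Wave packets and their tubes}\label{sec:wp}

In this section and the next, $\eta,\Lambda,r$ are as in Proposition
\ref{prop:rec}. Choose powers of two $\delta$ and $K$ with
\[
r^{\eta^2-\frac12}\le\delta<2r^{\eta^2-\frac12},\qquad
\delta^{-\eta}\le K<2\delta^{-\eta}.
\]
We shall take $r'=r/K$. After a translation in $x$, the cube in \eqref{defA} is
$B=[-\frac r2,\frac r2]^{n-1}\times[t_-,t_+]$. Normalize $[g]_r=1$, so that
$\|g\|_2\ge1$. We call a quantity \emph{negligible} if it is $O_N(\Lambda^{-N})$
for every $N$. Such quantities, and terms that are $O(1)$, do no harm on the
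right side of \eqref{defA}.

\subsection{The decomposition}
Take a real $\psi\in C_c^\infty((-1,1)^{n-1})$ with
$\sum_{k\in\Z^{n-1}}\psi(\cdot-k)^2=1$. For each pair
$T=(\xi_T,x_T)\in r^{-1/2}\Z^{n-1}\times\frac12r^{1/2}\Z^{n-1}$, called a
\emph{packet}, define
\[
\hat g_T(\xi)=\big(\tfrac12r^{1/2}\big)^{\frac{n-1}2}
\psi\big(r^{1/2}(\xi-\xi_T)\big)\,e\big(-x_T\cdot\xi-t_-h(\xi)\big),
\qquad c_T=\langle g,g_T\rangle .
\]
Expanding in Fourier series shows that the $g_T$ form a Parseval frame. Thus
\begin{equation}\label{frame}
g=\sum_Tc_Tg_T,\qquad\sum_T|c_T|^2=\|g\|_2^2,\qquad
\Big\|\sum_Ta_Tg_T\Big\|_2^2\le\sum_T|a_T|^2
\end{equation}
for any coefficients $a_T$. We ignore the packets with $|\xi_T|>\frac13$, for
which $Ug_T=0$. The \emph{axis} of $T$ is the line
$\ell_T(t)=x_T-(t-t_-)\nabla h(\xi_T)$, and its \emph{foot} is $y_T=\ell_T(0)$.
For $t_-\le t\le t_+$ we have
\begin{align}
|Ug_T(x,t)|&\lesssim_Nr^{-\frac{n-1}4}
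\Big(1+\frac{|x-\ell_T(t)|}{r^{1/2}}\Big)^{-N},\label{decay1}\\
|g_T(y)|&\lesssim_Nr^{-\frac{n-1}4}
\Big(1+\frac{|y-y_T|}{\Lambda r^{-1/2}}\Big)^{-N}.\label{decay2}
\end{align}
To see this, substitute $\xi=\xi_T+r^{-1/2}\zeta$ and integrate by parts in
$\zeta$. The nonlinear part of the phase has derivatives $O(1)$ in the first case
and $O(\Lambda/r)$ in the second. In particular, \eqref{decay2} gives
$|c_T|\lesssim\Lambda^n$.

\subsection{The pseudo-conformal transformation}
Define
\[
\Phi(x,t)=\Big(\frac{\Lambda x}{rt},\ \frac{t_+(t-t_-)}{rt}\Big).
\]
This maps $B$ into $[-\frac12,\frac12]^{n-1}\times[0,1]$, and $r\Phi$ is
bi-Lipschitz on $B$ with constants $O(1)$. It multiplies horizontal distances by
a factor between $\frac1{2r}$ and $\frac1r$. Both $\ell_T(t)/t$ and the second
coordinate of $\Phi$ are affine functions of $1/t$. It follows that $\Phi$ takes
the axis of $T$ to a straight line, whose slope is
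\begin{equation}\label{slope}
v_T=-\frac{\Lambda}{t_-t_+}\,y_T,\qquad\text{where}\qquad
\frac1{4\Lambda}\le\frac{\Lambda}{t_-t_+}\le\frac1\Lambda .
\end{equation}
So the feet of the packets become directions. We use the letter $T$ also for the
$\delta$-tube around this line.

Let $\W$ be the set of packets whose tubes meet $\Phi(B)$. Then
$\#\W\lesssim r^{n-1}$. For $T\in\W$ each coordinate of $y_T$ is at most
$\frac r2+2\delta r+\frac12t_+\le t_+$ in size, so $v_T\in[-1,1]^{n-1}$. If
$\Phi(x,t)\notin T$, then $|x-\ell_T(t)|\ge\delta r\ge r^{1/2+\eta^2}$. By
\eqref{decay1}, at a point $\bx\in B$ the packets with $\Phi(\bx)\notin T$ make a
negligible total contribution to $\sum_T|c_TUg_T(\bx)|$. We use this without
further comment.

\begin{lem}\label{lem:orth}
If $Q\subset\R^{n-1}$ is a cube of side $\delta\Lambda$, then
$\sum_{T\in\W:\,y_T\in Q}|c_T|^2\lesssim|Q|$. Moreover, for every
$\W'\subset\W$, the function $g'=\sum_{T\in\W'}c_Tg_T$ satisfies
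$[g']_{r/K}\lesssim1$.
\end{lem}

\begin{proof}
Note that $\delta\Lambda\ge r^{\eta^2}\Lambda r^{-1/2}$. If $y_T\in Q$, then by
\eqref{decay2} the coefficient $c_T$ differs negligibly from
$\langle g\one_{3Q},g_T\rangle$. So the first claim follows from \eqref{frame}
and $[g]_r=1$. Likewise, on $Q$ only the packets with $y_T\in3Q$ contribute to
$g'$, up to a negligible error. Hence $\int_Q|g'|^2\lesssim|Q|$ by \eqref{frame}
and the first claim. The cubes that define $[g']_{r/K}$ have side larger than
$\delta\Lambda$, and the second claim follows.
\end{proof}

\subsection{Refined decoupling}
We quote the following theorem of Guth, Iosevich, Ou and Wang, found
independently by Du and Zhang. It is stated here for our packets.

\begin{thm}[{\cite[Theorem 4.2]{GIOW}}]\label{thm:dec}
Let $p_*=\frac{2(n+1)}{n-1}$, $\gamma>0$ and $\mu\ge1$. Let $\W'\subset\W$ and
suppose that $|c_T|\le c$ for $T\in\W'$. Let $X\subset B$, and suppose that each
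$(x,t)\in X$ satisfies $|x-\ell_T(t)|\le r^{1/2+\gamma}$ for at most $\mu$
packets $T\in\W'$. Then
\[
\int_X\Big|\sum_{T\in\W'}c_TUg_T\Big|^{p_*}
\lesssim_\gamma r^\gamma\mu^{\frac2{n-1}}c^{p_*}\#\W' .
\]
\end{thm}

In the usual formulation, $c^{p_*}\#\W'$ is replaced by
$\sum_T\|c_TUg_T\|_{L^{p_*}(w_B)}^{p_*}$, with a weight $w_B$ adapted to $B$, and
these norms are assumed comparable. That assumption is removed by sorting the
norms dyadically. Each norm is $O(c)$, because
$\|Ug_T\|_\infty\lesssim r^{-\frac{n-1}4}$ and $\|Ug_T\|_{L^2(w_B)}^2\lesssim r$.

\section{Reduction to a two-ends estimate}\label{sec:ind}

A \emph{shading} $Y(T)$ of a $\delta$-tube $T$ is a union of dyadic cubes of side
$\delta$ that lie in $\R^{n-1}\times[0,1]$ and meet $T$.

\begin{thm}[Two-ends estimate]\label{thm:te}
Let $\eta>0$ be small and let $\delta$ be a power of two, small in terms of
$\eta$. Let $\T$ be a direction-separated family of $\delta$-tubes with shadings
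such that
\[
|Y(T)|\ge\lambda\delta^{n-1},\qquad
|Y(T)\cap B'|\le\delta^{\eta^2}|Y(T)|
\quad\text{for every ball $B'$ of radius $\delta^\eta$}.
\]
Then, with $d=d_n$,
\[
\Big|\bigcup_{T\in\T}Y(T)\Big|\gtrsim
\delta^{C\eta}\,\lambda^{\frac{d+1}2}\,\delta^{n-d}\,\|\T\| .
\]
\end{thm}

The rest of this section proves Proposition \ref{prop:rec}, assuming Theorem
\ref{thm:te}. Powers of $\log\Lambda$ are $O(r^{\eta^2})$, so we can afford them.

\subsection{Pigeonholing}
Discard the packets with $|c_T|<\Lambda^{-10n}$ and sort the others into
$O(\log\Lambda)$ classes $\W_c=\{T\in\W:c/2<|c_T|\le c\}$. It suffices to
estimate $F=\sum_{T\in\W_c}c_TUg_T$ for one nonempty class. We have
$c^2\#\W_c\lesssim\|g\|_2^2$. By \eqref{slope} and Lemma \ref{lem:orth}, $\W_c$
is a union of $O(m)$ direction-separated families, where
\[
m=(\delta\Lambda)^{n-1}c^{-2}\gtrsim1 .
\]

Partition $B$ into \emph{cells}, the preimages under $\Phi$ of the dyadic cubes
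of side $\delta$. Partition it also into $O(K^n)$ \emph{blocks}, the preimages of
the dyadic cubes of side $1/K$. We identify cells with their cubes when we speak
of a tube meeting a cell. By pigeonholing there is a set $\cQ$ of cells $q$ for
which the numbers $\int_q|F|^p$ agree up to a factor $2$, and
\begin{equation}\label{cells}
\int_B|F|^p\lesssim\log\Lambda\sum_{q\in\cQ}\int_q|F|^p+1 .
\end{equation}

\subsection{The multiplicity bound}
Let $H=\lceil C\delta^{-\eta^2}\rceil$. For each $T\in\W_c$, rank the blocks by
the number of cells of $\cQ$ that $T$ meets in them, and \emph{attach} $T$ to the
first $H$ blocks. Let $L(T)$ be the largest number of cells of $\cQ$ that $T$
meets in a block to which it is not attached. For dyadic $L\ge1$ let
$\W^L=\{T\in\W_c:L\le L(T)<2L\}$, and write $\lambda=\delta L\lesssim1$.

Shade each $T\in\W^L$ with exactly $L$ cells of $\cQ$ from each of its $H$
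attached blocks. A ball of radius $\delta^\eta$ meets $O(1)$ dyadic cubes of side
$1/K$, so this shading satisfies the hypotheses of Theorem \ref{thm:te} if the
constant in $H$ is large. The union of the shadings has measure at most
$\delta^n\#\cQ$. Applying the theorem to each of the $O(m)$ direction-separated
families gives
\[
L\,\#\W^L\lesssim r^{C\eta}\,m\,\delta^{d-n}\lambda^{-\frac{d-1}2}\,\#\cQ .
\]
Each $T\in\W^L$ meets $O(K^nL)$ cells of $\cQ$ outside its attached blocks. By
Markov's inequality, at least half of the cells $q\in\cQ$ therefore have the
following property for all $L$ at once. Among the tubes of $\W^L$ that are not
attached to the block of $q$, at most
\begin{equation}\label{mu}
\mu_L=r^{C\eta}\,m\,\delta^{d-n}\lambda^{-\frac{d-1}2}
\end{equation}
meet $q$. Let $X$ be the union of these cells. By the choice of $\cQ$, the sum in
\eqref{cells} is $O(\int_X|F|^p)$.

\subsection{Closing the induction}
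For a block $\beta$, let $g_\beta$ be the sum of $c_Tg_T$ over the packets
attached to $\beta$. Let $F_{\beta,L}$ be the sum of $c_TUg_T$ over the packets
of $\W^L$ not attached to $\beta$. Up to a negligible error,
\[
F=Ug_\beta+\sum_LF_{\beta,L}\qquad\text{on }X\cap\beta .
\]
Each block is covered by $O(1)$ cubes of side $r/K$ contained in $B$. We have
$[g_\beta]_{r/K}\lesssim1$ by Lemma \ref{lem:orth}, and
$\sum_\beta\|g_\beta\|_2^2\le H\|g\|_2^2$ by \eqref{frame}. Hence
\begin{equation}\label{attached}
\sum_\beta\int_\beta|Ug_\beta|^p\lesssim
H\,A(r/K)\,\Lambda^{\frac{(n-1)(p-2)}2}\|g\|_2^2 .
\end{equation}

Now fix $\beta$ and $L$. A cell $q$ lies in a time interval of length
$O(\delta r)$. By \eqref{frame} and the $L^2$ bound at fixed time,
$\int_q|F_{\beta,L}|^2\lesssim\delta r\sum|c_T|^2$ up to a negligible error,
where the sum runs over the packets of $F_{\beta,L}$ that meet $q$. Each of these
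packets meets fewer than $2L$ cells of $X\cap\beta$. Summing over $q$, we get
\begin{equation}\label{L2}
\int_{X\cap\beta}|F_{\beta,L}|^2\lesssim\lambda r\,\|g\|_2^2 .
\end{equation}
On the other hand, \eqref{mu} gives
$\mu_Lc^2\lesssim r^{C\eta}\Lambda^{n-1}(\lambda r)^{-\frac{d-1}2}$. So Theorem
\ref{thm:dec}, with $\gamma=\eta^2$, yields
\begin{equation}\label{Lp}
\int_{X\cap\beta}|F_{\beta,L}|^{p_*}
\lesssim r^{\eta^2}(\mu_Lc^2)^{\frac2{n-1}}\,c^2\#\W_c
\lesssim r^{C\eta}\Lambda^2(\lambda r)^{-\frac{d-1}{n-1}}\|g\|_2^2 .
\end{equation}
Let $s=\frac{n-1}{n+d-2}$, so that $p=2(1-s)+p_*s$. When we apply H\"older's
inequality to \eqref{L2} and \eqref{Lp} with weights $1-s$ and $s$, the powers of
$\lambda r$ cancel:
\[
\int_{X\cap\beta}|F_{\beta,L}|^p\lesssim r^{C\eta}\Lambda^{2s}\|g\|_2^2
=r^{C\eta}\Lambda^{\frac{(n-1)(p-2)}2}\|g\|_2^2 .
\]
There are $O(K^n\log r)$ pairs $(\beta,L)$. Together with \eqref{attached} this
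gives $A(r)\lesssim r^{C\eta^2}A(r/K)+r^{C\eta}$. Since $K\ge r^{\eta/4}$,
Proposition \ref{prop:rec} follows. \qed

\section{Counting bushes, hairbrushes and pivots}\label{sec:count}

This section uses no outside results, and its constants depend only on $n$.

\begin{prop}\label{prop:three}
Let $0<\delta\le1$ and $K\ge2+\log(1/\delta)$. Let $J_1,J_2,J_3\subset[0,1]$ be
intervals at distance at least $1/K$ from one another. Suppose that a measurable
set $E\subset\R^n$ and a direction-separated family $\T$ of $\delta$-tubes
satisfy
\[
|E\cap T\cap\{t\in J_i\}|\ge\lambda\delta^{n-1}\qquad(T\in\T,\ i=1,2,3).
\]
Then, for some $C_0=C_0(n)$,
\begin{equation}\label{three}
|E|\ge K^{-C_0}\lambda^a\delta^b\|\T\|
\end{equation}
whenever $(a,b)$ is one of the pairs
\[
\Big(1,\frac{n-1}2\Big),\qquad\Big(2,\frac{n-2}2\Big),\qquad
\Big(\frac{n+13}7,\frac{3n-4}7\Big).
\]
\end{prop}

We write $f\lessapprox f'$ for $f\le K^Cf'$, and $\widetilde O(\delta)$ for a
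quantity of size $\lessapprox\delta$. These constants $C$ do not depend on $C_0$,
which is chosen last. We may assume that $\T$ is nonempty, so $\lambda\lesssim1$,
and that $|E|<\infty$. Choose sets $Y_i(T)\subset E\cap T\cap\{t\in J_i\}$ of
measure exactly $\lambda\delta^{n-1}$, and let $Y(T)$ be the union of the three.
Since $\|\T\|\lesssim1$, it is enough to prove \eqref{three} with a smaller power
of $\|\T\|$.

\subsection{Bushes}
Two points whose times differ by at least $1/K$ determine the slope of a tube
containing them up to $O(K\delta)$. So they lie in $\lessapprox1$ common tubes.
Suppose that each tube of a subfamily $\T'$ meets a set $G$ in measure at least
$\frac12\lambda\delta^{n-1}$ over two of the intervals $J_i$. Counting pairs of
points of $G$ then gives
\begin{equation}\label{bush}
\lambda^2\delta^{2n-2}\,\#\T'\lessapprox|G|^2 .
\end{equation}
With $G=E$, this proves \eqref{three} for the first pair.

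We treat the other two pairs by induction on $\delta$, keeping $K$ and the
intervals $J_i$ fixed. If $\delta\ge K^{-C}$, then \eqref{three} follows from
$|E|\ge\lambda\delta^{n-1}$. So we assume that $\delta$ is smaller than a large
negative power of $K$, and that \eqref{three} holds at all scales in
$[2\delta,1]$.

\subsection{Thinning out nearly parallel tubes}
Let $\rho=K^{-C_1}\lambda^2\le1$, where $C_1=C_1(n)$ is fixed in Section
\ref{sec:pivot}. Partition the space of slopes into cubes $\sigma$ of side
$\delta/\rho$. The family $\T_\sigma$ of tubes with slope in $\sigma$ has
$O(\rho^{1-n})$ members. Let $G_\sigma$ be the set of points that lie in more
than $\mu$ of the sets $Y(T)$, $T\in\T_\sigma$, where
$\mu=K^C\rho^{-\frac{n-1}2}$. Then
$|G_\sigma|\le3\lambda\delta^{n-1}\#\T_\sigma/\mu$.

Discard $T\in\T_\sigma$ if $G_\sigma$ contains half of $Y_i(T)$ for two values of
$i$. By \eqref{bush}, the number of tubes discarded from $\T_\sigma$ is
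$\lessapprox(\#\T_\sigma)^2/\mu^2$. This is at most $\frac12\#\T_\sigma$ if the
constant in $\mu$ is large. We write $\T$ again for the remaining tubes, and put
$Y^*(T)=Y(T)\setminus G_\sigma$ for $T\in\T_\sigma$. Then
\begin{align}
&|Y^*(T)\setminus Y_i(T)|\ge\tfrac12\lambda\delta^{n-1}
\quad\text{for all $T\in\T$ and all $i$},\label{star1}\\
&\#\{T\in\T:v_T\in\sigma,\ \bx\in Y^*(T)\}\le\mu\lessapprox\lambda^{1-n}
\quad\text{for all $\bx$ and $\sigma$}.\label{star2}
\end{align}

\subsection{Transverse pairs}
This is the usual reduction to transverse intersections. Let $D=D(n)$ be a large
integer, and partition $[-1,1]^{n-1}$ into cubes $\tau$ of side $2/D$. For
$\bx\in E$, let $\tau(\bx)$ be a cube that contains the most slopes of tubes with
$\bx\in Y(T)$. Let $E_\tau$ be the set of $\bx\in E$ for which $\tau(\bx)$ equals
or touches $\tau$, so that $\sum_\tau|E_\tau|\le3^{n-1}|E|$. Call a tube with
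slope in $\tau$ \emph{narrow} if $E_\tau$ contains half of $Y_i(T)$ for every
$i$.

Suppose first that half of the tubes are narrow. Let $N_\tau$ be the number of
narrow tubes with slope in $\tau$, and let $v_\tau$ be the center of $\tau$. The
map $(x,t)\mapsto(D(x-tv_\tau),t)$ turns these tubes into a direction-separated
family of $D\delta$-tubes. By the induction hypothesis,
\[
|E_\tau|\ge K^{-C_0}(\lambda/2)^a(D\delta)^b\,\delta^{n-1}N_\tau .
\]
At least a quarter of the original tubes are counted in $\sum_\tau N_\tau$.
Summing over $\tau$ gives \eqref{three}, provided
$D^b\ge4\cdot2^a\cdot3^{n-1}$.

Otherwise we can relabel the intervals so that, for a sixth of the tubes, half of
$Y_1(T)$ lies outside the corresponding $E_\tau$. Let $\cP$ be the set of pairs
$(T,T')$ of tubes that meet at a time in $J_1$ and have $|v_T-v_{T'}|\ge1/D$. Let
$\nu(\bx)$ be the number of tubes with $\bx\in Y_1(T)\setminus E_\tau$, where
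$v_T\in\tau$. Then $\int_E\nu\gtrsim\lambda\|\T\|$. Each tube counted by
$\nu(\bx)$ forms a pair in $\cP$ with each tube through $\bx$ whose slope lies in
$\tau(\bx)$, and there are at least $D^{1-n}\nu(\bx)$ of the latter. The two
tubes of a pair intersect in measure $O(\delta^n)$. By Cauchy--Schwarz,
\begin{equation}\label{pairs}
\delta^n\,\#\cP\gtrsim\int_E\nu^2\gtrsim\frac{\lambda^2\|\T\|^2}{|E|}.
\end{equation}

\subsection{Hairbrushes}
Fix $T$, and call the tubes $T'$ with $(T,T')\in\cP$ its \emph{bristles}. Suppose
that two bristles $T',T''$ meet $T$ at times $t',t''\in J_1$, and meet each other
at a time $t\in J_3$. Then
\[
(t-t')(v_{T'}-v_T)=(t-t'')(v_{T''}-v_T)+O(\delta),
\]
so $v_{T''}$ lies within $O(K\delta)$ of the line through $v_T$ and $v_{T'}$. For
fixed $T'$ and $j\ge0$, there are thus $\lessapprox2^j$ such $T''$ with
$|v_{T''}-v_{T'}|\sim2^j\delta$. Each of them has
$|T'\cap T''|\lesssim2^{-j}\delta^{n-1}$. Hence
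$\sum_{T''}|Y_3(T')\cap Y_3(T'')|\lessapprox\delta^{n-1}$. By Cauchy--Schwarz,
the union of the sets $Y_3(T')$ over the bristles of $T$ has measure
$\gtrapprox\lambda^2\delta^{n-1}$ times the number of bristles.

Let
\[
\Omega=\{(T,\by):\ \by\in Y_3(T')\text{ for some bristle $T'$ of $T$}\}
\subset\T\times E,
\]
with the product of counting measure and Lebesgue measure. Summing over $T$ and
using \eqref{pairs}, we find
\begin{equation}\label{lower}
|\Omega|\gtrapprox\lambda^2\delta^{n-1}\#\cP
\gtrsim\frac{\lambda^4\|\T\|^2}{\delta\,|E|}.
\end{equation}
The trivial bound $|\Omega|\le|E|\,\#\T$ now gives
$|E|^2\gtrapprox\lambda^4\delta^{n-2}\|\T\|$. This proves \eqref{three} for the
second pair.

\subsection{Pivots}\label{sec:pivot}
For the third pair we show that
\begin{equation}\label{upper}
|\Omega|\lessapprox\lambda^{-\frac{n+5}2}\,\delta^{1-\frac{3n}2}\,|E|^{\frac52}.
\end{equation}
Combined with \eqref{lower}, this gives
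$|E|^7\gtrapprox\lambda^{n+13}\delta^{3n-4}\|\T\|^4$, as required.

For $\omega=(T,\by)\in\Omega$, let $T'$ be the first bristle of $T$, in some
fixed order, with $\by\in Y_3(T')$. Let $\bx_0\in T\cap T'$ be a point with time
in $J_1$, depending only on $T$ and $T'$. Consider any two points
\[
\bx_1\in Y^*(T)\setminus Y_1(T),\qquad\bx_2\in Y_2(T').
\]
Let $t_0,t_1,t_2,t_3$ be the times of $\bx_0,\bx_1,\bx_2,\by$, and put
$\kappa=\frac{t_3-t_0}{t_2-t_0}$. The numbers $|\kappa|$, $|1-\kappa|$ and
$|t_1-t_0|$ all lie in $[1/K,K]$. Write $\bv_T=(v_T,1)$. Up to errors
$O(\delta)$, we have
\[
\bx_1=\bx_0+(t_1-t_0)\bv_T,\qquad\bx_2=\bx_0+(t_2-t_0)\bv_{T'},\qquad
\by=\bx_0+(t_3-t_0)\bv_{T'}.
\]
Therefore
\begin{equation}\label{pivot}
(1-\kappa)\bx_1+\kappa\bx_2=\by+(1-\kappa)(t_1-t_0)\bv_T+\widetilde O(\delta).
\end{equation}
This point is the \emph{pivot}. It is where the line through $\bx_1$ and $\bx_2$
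meets the parallel to $T$ through $\by$.

Let $Z=E\times E\times(\delta\Z\cap[-2K,2K])$, with counting measure on the last
factor, so that $|Z|\lessapprox|E|^2/\delta$. For each cube $q$ of the
$\delta$-grid, let $Z_q$ be the set of $(\bx_1,\bx_2,\bar\kappa)\in Z$ with
$(1-\bar\kappa)\bx_1+\bar\kappa\bx_2\in q$. These sets partition $Z$. Let
$S_\omega\subset Z$ consist of the triples
$(\bx_1,\bx_2,\delta\lfloor\kappa/\delta\rfloor)$ that arise from $\omega$ as
above, and let $S_{\omega,q}=S_\omega\cap Z_q$. By \eqref{star1},
\begin{equation}\label{mass}
|S_\omega|\ge\tfrac12\lambda^2\delta^{2n-2}.
\end{equation}
Let $\bq$ be the center of $q$, and let $u$ be the time of $\bq-\by$. This number
depends only on $\omega$ and $q$. Since $|\bx_1-\bx_2|\lesssim1$, rounding
$\kappa$ moves the pivot by $O(\delta)$. By \eqref{pivot}, every element of
$S_{\omega,q}$ thus satisfies
\begin{align}
\bq&=\bx_1+\kappa(\bx_2-\bx_1)+O(\delta),\label{P1}\\
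\bq&=\by+u\,\bv_T+\widetilde O(\delta),\label{P2}\\
u&=(1-\kappa)(t_1-t_0)+\widetilde O(\delta).\label{P3}
\end{align}
In particular $K^{-2}\lesssim|u|\lesssim K$. We draw four conclusions.

\smallskip
\noindent(i) \emph{For fixed $\omega$, the set $S_{\omega,q}$ is nonempty for
$\lessapprox1/\delta$ cubes $q$.} Indeed, by \eqref{P2} these cubes lie within
$\widetilde O(\delta)$ of a segment of length $O(K)$.

\smallskip
\noindent(ii) \emph{For fixed $q$, the set of $\omega$ with $S_{\omega,q}$
nonempty has measure $\lessapprox|E|$.} Indeed, $\by$ determines $u$, and then
\eqref{P2} determines $v_T$ up to $\widetilde O(\delta)$. This leaves
$\lessapprox1$ tubes for each $\by\in E$.

\smallskip
\noindent(iii) \emph{The part of $S_{\omega,q}$ on which $t_1$ lies in a given
interval $I$ has measure $\lessapprox|I|\delta^{2n-1}$.} Indeed, $\bx_1$ ranges
over a subset of $T$ of measure $O(|I|\delta^{n-1})$. Given $\bx_1$, equation
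\eqref{P3} determines $\kappa$ up to $\widetilde O(\delta)$. Then \eqref{P1}
confines $\bx_2$ to a ball of radius $\widetilde O(\delta)$, and $\bx_2$
determines the third coordinate.

\smallskip
\noindent(iv) \emph{If $z,z'\in Z_q$ have $|t_1-t_1'|\ge\rho$, then the set of
$\omega$ with $z,z'\in S_\omega$ has measure $\lessapprox\mu\delta^n/\rho$.}
Indeed, $T$ contains $\bx_1$ and $\bx_1'$, so its slope lies in one of $O(1)$
cubes $\sigma$. Since $\bx_1\in Y^*(T)$, \eqref{star2} leaves $O(\mu)$ choices
for $T$. Next, divide \eqref{P3} by $(1-\kappa)u$, do the same for $z'$, and
subtract. This gives
\[
\frac{t_1-t_1'}u=\frac1{1-\kappa}-\frac1{1-\kappa'}+\widetilde O(\delta).
\]
The triples $z,z'$ determine the right side up to $\widetilde O(\delta)$. Hence
$u$ is confined to an interval of length $\lessapprox\delta/\rho$. By \eqref{P2},
for each $T$ the point $\by$ is confined to a set of measure
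$\lessapprox\delta^n/\rho$.

\smallskip
Let $\Omega_q$ be the set of $\omega$ with
$|S_{\omega,q}|\ge K^{-C}\lambda^2\delta^{2n-1}$. By (i) and \eqref{mass}, if $C$
is large, then for each $\omega$ the cubes $q$ with $\omega\in\Omega_q$ account
for half of $S_\omega$. The constants in (i) and (iii) do not depend on $\rho$.
By (iii), we can therefore fix $C_1$ so large that, for $\omega\in\Omega_q$, at
least half of the pairs in $S_{\omega,q}\times S_{\omega,q}$ have
$|t_1-t_1'|\ge\rho$. By (iv) and Fubini's theorem,
\[
\int_{\Omega_q}|S_{\omega,q}|^2\,d\omega
\lessapprox\frac{\mu\delta^n}\rho\,|Z_q|^2
\lessapprox\lambda^{-n-1}\delta^n|Z_q|^2 .
\]
Apply Cauchy--Schwarz, using (ii), and sum over $q$:
\[
\lambda^2\delta^{2n-2}|\Omega|
\lesssim\sum_q\int_{\Omega_q}|S_{\omega,q}|\,d\omega
\lessapprox\big(\lambda^{-n-1}\delta^n|E|\big)^{\frac12}\sum_q|Z_q|
\lessapprox\lambda^{-\frac{n+1}2}\delta^{\frac n2-1}|E|^{\frac52}.
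\]
This is \eqref{upper}, and Proposition \ref{prop:three} is proved. \qed

\section{A proof of Theorem \ref{thm:te}}\label{sec:proof}

Let $E=\bigcup_TY(T)$. Since $\lambda\lesssim1$, it suffices to prove a bound
\begin{equation}\label{ab}
|E|\gtrsim\delta^{C\eta}\lambda^a\delta^{n-d}\|\T\|
\qquad\text{with}\qquad a\le\tfrac{d+1}2 .
\end{equation}

\subsection{The elementary cases}
Each shading lies in the concentric tube of radius $C\delta$. After passing to a
fixed proportion of $\T$, we may assume that these wider tubes are
direction-separated. Cut $[0,1]$ into $K=\lceil\delta^{-\eta}\rceil$ equal
intervals. The part of $Y(T)$ over one interval has measure
$O(\delta^{\eta^2}|Y(T)|)$. The parts of measure less than $|Y(T)|/2K$ make up at
most half of $Y(T)$. So at least five parts have measure at least $|Y(T)|/2K$,
and three of these are pairwise non-adjacent. The same three intervals work for a
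proportion $K^{-3}$ of the tubes. Proposition \ref{prop:three} now gives
$|E|\gtrsim\delta^{C\eta}\lambda^a\delta^b\|\T\|$ for each of its three pairs
$(a,b)$.

For $n\ge8$ use the third pair. It has $b=n-d$ with $d=\frac{4n+4}7$, and
$\frac{n+13}7\le\frac{4n+11}{14}=\frac{d+1}2$.

For $5\le n\le7$ use the second pair. It has $b=n-d$ with $d=\frac{n+2}2$, and
$2\le\frac{d+1}2$. This also works for $n=4$ with $d=3$, which gives the exponent
$14/5$ of Remark \ref{rem:four}.

For $n=3$ take the geometric mean of the first two bounds, with weights $\frac13$
and $\frac23$. This gives $(a,b)=(\frac53,\frac23)$, which is \eqref{ab} with
$d=\frac73$.

\subsection{Dimension four}\label{sec:four}
To go beyond $d=3$ we quote two results. In both, $\T$ is a direction-separated
family of $\delta$-tubes in $\R^4$ with shadings of measure at least
$\lambda\delta^3$, and $E$ is the union of the shadings. The first is the Kakeya
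maximal estimate of Katz and Zahl at dimension $3.04$, slightly below the
dimension that they reach.

\begin{thm}[\cite{KZ}]\label{thm:KZ}
For every $\epsilon>0$ we have
$|E|\gtrsim\delta^\epsilon\lambda^{3.04}\delta^{0.96}\|\T\|$.
\end{thm}

The second is the hairbrush estimate in which C\'ordoba's argument is replaced by
the planar two-ends theorem of \cite{WW}.

\begin{thm}[{\cite[Lemma 4.1]{GWX}, in the form of \cite[Lemma 2.2]{XW1}}]
\label{thm:GWX}
Let $0<\epsilon_2<\epsilon_1<1$. Suppose that
$|Y(T)\cap B'|\le\delta^{\epsilon_2}|Y(T)|$ for every $T$ and every ball $B'$ of
radius $\delta^{\epsilon_1}$. Then
\[
\sum_T\one_{Y(T)}\lesssim_{\epsilon_1,\epsilon_2}
\delta^{-C\epsilon_1}\lambda^{-3/4}\delta^{-1}
\]
outside a set of measure $O_{\epsilon_1,\epsilon_2}(\delta^{\epsilon_1}|E|)$.
\end{thm}

Under the hypotheses of Theorem \ref{thm:te}, choose a dyadic $\mu$ such that the
set $E'=\{\mu\le\sum_T\one_{Y(T)}<2\mu\}$ satisfies
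\[
\mu|E'|\gtrsim\frac1{\log(1/\delta)}\sum_T|Y(T)| .
\]
Keep the tubes with $|Y(T)\cap E'|\ge|Y(T)|/(C\log(1/\delta))$. If $C$ is large,
the shadings $Y(T)\cap E'$ of these tubes have total measure at least
$\frac12\mu|E'|$. Theorem \ref{thm:GWX} applies to them with $\epsilon_1=\eta$
and $\epsilon_2=\eta^2/2$. Its exceptional set accounts for only
$O(\delta^\eta\mu|E'|)$ of that total. Hence
$\mu\lesssim\delta^{-C\eta}\lambda^{-3/4}\delta^{-1}$, and so
\[
|E|\ge|E'|\gtrsim\delta^{C\eta}\lambda^{7/4}\delta\,\|\T\| .
\]
Take the geometric mean of this bound and Theorem \ref{thm:KZ}, with weights
$\frac56$ and $\frac16$. The exponent of $\lambda$ is $1.965<2$, and that of
$\delta$ is $1-\frac1{150}$. This is \eqref{ab} with $d=3+\frac1{150}$. The
proofs of Theorem \ref{thm:te} and Theorem \ref{thm:main} are complete. \qed

\section{Appendix: comparing the exponents}

We check that $p_n\le\prestr$. For $n=3$ we have $\frac{16}5<\frac{13}4$. For
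$4\le n\le9$ the values of $\prestr$ are listed in \cite[Figure 2]{HZ}, and in
each column below the lower entry is at most the upper one.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
n&4&5&6&7&8&9\\ \hline
\prestr-2&\frac{1407}{1759}&\frac{63}{100}&\frac12&\frac{429}{1018}&\frac4{11}
&\frac{7293}{23032}\\
p_n-2&\frac{600}{751}&\frac8{13}&\frac12&\frac8{19}&\frac{14}{39}&\frac{28}{89}
\end{array}
\]
Now let $n\ge10$. The threshold of \cite{G18} is at least
$2+\frac8{3n-2}\ge p_n$. Those of \cite{HR} and \cite{HZ} are the minima over
$2\le k\le n-1$ of $2+\max\{\frac4{2n-k},\theta_k\}$, where, respectively,
\[
\theta_k=\frac{8(2n-1)}{n(5n+2k-9)+k(k-3)+4}\qquad\text{and}\qquad
\theta_k=\frac6{2(n-1)+(k-1)\prod_{i=k}^{n-1}\frac{2i}{2i+1}} .
\]
If $7k\ge3n+10$, then $\frac4{2n-k}\ge\frac{28}{11n-10}$. So we may assume that
$k\le\frac{3n+9}7$, and we must show that $\theta_k\ge\frac{28}{11n-10}$.

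The first expression decreases in $k$. At $k=\frac{3n+9}7$ the required
inequality becomes $12n^2-110n+52\ge0$, which is true. For the second expression,
$(\frac{2i}{2i+1})^2\le\frac i{i+1}$ shows that the product is at most
$\sqrt{k/n}$. It is therefore enough that $(k-1)\sqrt{k/n}\le\frac{5n-2}{14}$. At
$k=\frac{3n+9}7$ this becomes $67n^3-608n^2-452n-144\ge0$, which holds for
$n\ge10$.

\end{document}
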